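\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\maj}{Maj}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\coNPPP}{\mathrm{coNP}^{\mathrm{PP}}}

\begin{document}

\title[Rigidity and Universality of Self-Predicting Functions]{Rigidity and Universality of Self-Predicting Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
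A Boolean function is \emph{self-predicting} if evaluating it on a noisy input is an optimal way to guess its value on the clean input. We prove the two conjectures of Weinberger and Shayevitz on this notion. Up to sign, Majority and parity are the only nonconstant symmetric functions that are self-predicting at all noise levels, and iterating the optimal predictor never leads to a cycle. We also show that the iteration can take exponentially many steps at every fixed noise level. Without symmetry the rigidity disappears, even for monotone functions: self-prediction can fail on an essentially arbitrary finite union of intervals of noise levels, and deciding whether it ever fails is complete for $\mathrm{NP}^{\mathrm{PP}}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\cube n\to\{-1,1\}$ be a voting rule, and suppose that only a noisy copy $Y$ of the uniformly distributed votes $X$ is available. The best guess for the true outcome is the sign of
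\[
T_\rho f(Y):=\E\left(f(X)\mid Y\right),
\]
where $\rho$ is the correlation between a vote and its copy. Weinberger and Shayevitz \cite{WS} called $f$ \emph{$\rho$-self-predicting} ($\rho$-SP) if $f(Y)$ is a best guess, and \emph{uniformly self-predicting} (USP) if this holds for every $\rho$. With a USP rule, the noise can be ignored at no cost, whatever its level.

They showed that the characters and Majority are USP, found further examples by computer, and combined them by products and substitutions. They then asked what the whole class looks like, and stated two conjectures and five problems \cite[Section 8]{WS}. The first conjecture is that there are no further symmetric examples. The second is that repeatedly replacing a function by its optimal predictor always ends at a $\rho$-SP function, and their simulations suggested that it ends quickly. We know of no subsequent work on these questions.

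In this paper we prove both conjectures and address the five problems. Our results are as follows:
\begin{itemize}
\item Symmetric functions: Up to sign, a symmetric USP function is constant, Majority or parity. It is enough to assume that the function agrees in sign with its lowest Fourier level (Theorem \ref{thm:sym}).
\item Iterated prediction: There are no cycles, but for every fixed $\rho\in(0,1)$ the worst-case number of steps is $2^{\Theta(n)}$ (Theorem \ref{thm:depth}).
\item Dependence on the noise: Up to a fixed change of variable, every finite system of inequalities $Q\geq0$, with $Q\in\mathbb{Z}[t]$ and $Q(0)=1$, describes exactly the correlations at which some monotone function is SP (Theorem \ref{thm:sets}).
\item Recognition: Deciding whether a circuit computes a USP function is $\coNPPP$-complete, even for monotone functions that are SP at all low correlations (Theorem \ref{thm:hard}). We prove similar statements for the other two classes that \cite{WS} asks to characterize.
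\item Size and weights: There are doubly exponentially many monotone USP functions, and finitely many composition rules cannot generate them. The weight ratio needed by USP linear threshold functions is $2^{\Theta(n)}$ (Section \ref{sec:count}).
\end{itemize}

Some ingredients are known. The classification begins with a congruence argument of von zur Gathen and Roche \cite{GR}, which alone leaves infinitely many cases. We exclude these by an inequality for the binomial mass beyond the largest zero of a Krawtchouk polynomial. The absence of cycles is an instance of the classical energy argument for threshold networks \cite{GFP}; the new part of Theorem \ref{thm:depth} is its lower bound. Functions supported on a single Fourier level are automatically USP. They are the locally stable functions of Gross and Grupel \cite{GG}, and Calbet \cite{Calbet} showed that there are doubly exponentially many of them. The only monotone ones, however, are the constants and the dictators.

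Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:sym} classifies the symmetric functions. Section \ref{sec:ops} introduces three operators on which the remaining results rest. They are applied to iterated prediction in Section \ref{sec:iter}, to the set of SP correlations in Section \ref{sec:sets}, and to counting and weights in Section \ref{sec:count}. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

For $x,y\in\cube n$ we write $d(x,y)$ for the Hamming distance, $x\circ y$ for the coordinatewise product, $x^A:=\prod_{i\in A}x_i$, and $\chi(x):=\prod_{i=1}^nx_i$ for the parity. The all-ones vector is $\one$, and $\I$ denotes an indicator. The vector $X$ is uniform on the cube, norms and inner products refer to the uniform measure, and $\E[Z;\mathcal{E}]:=\E[Z\cdot\I(\mathcal{E})]$.

\subsection{Fourier Analysis and Self-Prediction}

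If $f=\sum_A\hat f_Ax^A$ is the Fourier expansion of $f$ \cite{OD}, then
\begin{equation}\label{eq:T}
T_\rho f(x)=\sum_A\rho^{|A|}\hat f_Ax^A=\Big(\frac{1+\rho}{2}\Big)^{n}\sum_y\zeta(\rho)^{d(x,y)}f(y),\qquad\zeta(\rho):=\frac{1-\rho}{1+\rho}.
\end{equation}
The operator $T_\rho$ acts factor by factor on products of functions of disjoint sets of variables. The stability of $f$ is $\Stab_\rho[f]:=\langle f,T_\rho f\rangle$.

A Boolean function $f$ is $\rho$-SP if $f\cdot T_\rho f\geq0$ everywhere. Its \emph{optimal predictor} $P_\rho f$ equals $\sgn T_\rho f$ where $T_\rho f\neq0$, and equals $f$ elsewhere. Thus $f$ is $\rho$-SP exactly when $P_\rho f=f$. Let
\[
\SP(f):=\{\rho\in(0,1]:f\text{ is $\rho$-SP}\}.
\]
Then $f$ is USP if $\SP(f)=(0,1]$, and \emph{low-correlation SP} (LCSP) if $\SP(f)$ contains an interval $(0,\rho^*)$. In both cases $f$ is also $0$-SP, by continuity. It is \emph{monotonically SP} if $\SP(f)$ is an interval.

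Let $\Lev(f)$ be the least $k\geq0$ such that $\hat f_A\neq0$ for some $A$ of size $k$, and let $f_{\Lev}$ be the part of $f$ of that degree. The function is \emph{weakly spectral threshold} (WST) if $f\cdot f_{\Lev}\geq0$ everywhere. Since $\rho^{-\Lev(f)}T_\rho f\to f_{\Lev}$ as $\rho\downarrow0$, every LCSP function is WST \cite[Proposition 5.1]{WS}.

\section{Symmetric Functions}\label{sec:sym}

Constants, parity and Majority are USP \cite[Section 3.2]{WS}. The following converse proves \cite[Conjecture 8.3]{WS} under a weaker hypothesis.

\begin{thm}\label{thm:sym}
Let $f:\cube n\to\{-1,1\}$ be symmetric and WST. Then $f$ or $-f$ is the constant $1$, the parity $\chi$, or, for odd $n$, Majority. In particular, WST, LCSP and USP are equivalent for symmetric functions.
\end{thm}

Let $S:=X_1+\dots+X_n$. For $0\leq j\leq n$, the monic Krawtchouk polynomial $K_j$ of degree $j$ is defined by $K_j(S)=j!\sum_{|A|=j}X^A$. These polynomials are orthogonal with respect to the law of $S$, and
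\begin{equation}\label{eq:rec}
\|K_j\|_2^2=(j!)^2\binom nj,\qquad sK_j(s)=K_{j+1}(s)+b_j^2K_{j-1}(s),\qquad b_j:=\sqrt{j(n-j+1)}.
\end{equation}
In particular,
\[
K_2=s^2-n,\qquad K_3=s^3-(3n-2)s,\qquad K_4=s^4-(6n-8)s^2+3n(n-2).
\]
The zeros of $K_k$ lie in $(-n,n)$ and are symmetric about $0$. They are the eigenvalues of the symmetric tridiagonal $k\times k$ matrix with zero diagonal and off-diagonal entries $b_1,\dots,b_{k-1}$.

For the rest of the section, $f$ is symmetric and WST, and $k:=\Lev(f)$. Then $f_{\Lev}$ is a nonzero multiple of $K_k(S)$. Replacing $f$ by $-f$ if necessary, we have
\begin{equation}\label{eq:cond}
f\cdot K_k(S)\geq0,\qquad\E\left[f\cdot q(S)\right]=0\quad\text{whenever }\deg q<k.
\end{equation}
If $k=0$ then $f=1$, and if $k=n$ then $f=\chi$. If $k=1$ then $f=\sgn S$ for $S\neq0$. As $f$ is balanced, and constant on $\{S=0\}$, this forces $n$ to be odd. We therefore assume that
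\[
2\leq k\leq n-1
\]
and seek a contradiction. Let $\xi>0$ be the largest zero of $K_k$.

\subsection{An Arithmetic Condition}

The first lemma is the argument of \cite{GR}, which we include for completeness.

\begin{lem}\label{lem:primes}
The $k$ integers $n-k+2,\dots,n+1$ are all composite. Consequently:
\begin{enumerate}
\item If $k=2$, then $n\in\{8,9,14,15\}$ or $n\geq20$.
\item If $k=3$, then $n\geq9$.
\item If $k\geq4$, then $n\geq\max\{26,5k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(1+f\chi)/2$ is symmetric and has Fourier degree $n-k\geq1$. As a function of the number of negative coordinates, it is therefore a nonconstant polynomial $G:\{0,\dots,n\}\to\{0,1\}$ of degree at most $n-k$. Suppose that $p$ is a prime with $n-k+2\leq p\leq n+1$. The differences of $G$ of order $p-1$ vanish, and $(-1)^i\binom{p-1}{i}\equiv1\pmod p$. Hence
\[
G(j)+G(j+1)+\dots+G(j+p-1)\equiv0\pmod p,\qquad0\leq j\leq n-p+1.
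\]
So $G$ is constant on each of these overlapping windows, a contradiction.

Items (1) and (2) follow by listing the small primes. The first run of four or more composites is $24,\dots,28$. Thus $k\geq4$ gives $n\geq k+22$, which proves (3) for $k=4,5$. For $k\geq6$ we must have $x:=n-k+1\geq25$. Nagura's theorem \cite{Nagura} states that $(x,6x/5)$ contains a prime whenever $x\geq25$. This prime exceeds $x+k$, and so $5k<x\leq n$.
\end{proof}

\subsection{The Mass Beyond the Largest Zero}

We next show that (\ref{eq:cond}) forces $S$ to have a heavy tail beyond $\xi$.

\begin{lem}\label{lem:heavy}
If $n\geq2k$, then
\[
\E\left[S^2;S\geq\xi\right]\geq\frac{n-2k+2}{\sqrt{8k}}.
\]
\end{lem}

\begin{proof}
Write $K=K_k$, and define polynomials of degree $k-1$ by
\[
L_\pm(s):=\frac{K(s)}{s\mp\xi},\qquad R(s):=\frac{L_+(s)+L_-(s)}{2}=\frac{sK(s)}{s^2-\xi^2}.
\]
Since $sR(s)$ is monic of degree $k$, (\ref{eq:cond}) gives $\E[f\cdot SR(S)]=\E[f\cdot K(S)]=\|K\|_1$. It also gives $f\cdot SR(S)\leq0$ whenever $|S|<\xi$. By the Cauchy--Schwarz inequality,
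\[
\|K\|_1^2\leq\big(\E\left[|SR(S)|;|S|\geq\xi\right]\big)^2\leq2\|R\|_2^2\cdot\E\left[S^2;S\geq\xi\right].
\]
The product $L_+L_-$ is $K$ times a polynomial of degree $k-2$, so $L_+$ and $L_-$ are orthogonal. They have equal norms by symmetry, and hence $2\|R\|_2^2=\|L_+\|_2^2$. Thus
\begin{equation}\label{eq:CS}
\|K\|_1^2\leq\|L_+\|_2^2\cdot\E\left[S^2;S\geq\xi\right].
\end{equation}

To bound $\|L_+\|_2$, expand $L_+=\sum_{j<k}v_jK_j/\|K_j\|_2$ and set $v_{-1}=v_k=0$. Comparing coefficients in $(s-\xi)L_+=K$ by means of (\ref{eq:rec}) yields $b_kv_{k-1}=\|K\|_2$ and
\[
\xi v_j=b_{j+1}v_{j+1}+b_jv_{j-1},\qquad0\leq j<k.
\]
Multiply the $j$th equation by $b_{j+1}v_{j+1}-b_jv_{j-1}$ and sum over $j$. The left-hand side telescopes to zero, which leaves $\sum_{j\leq k-1}b_j^2v_j^2=\sum_{j\leq k-2}b_{j+1}^2v_j^2$. As $b_{j+1}^2-b_j^2=n-2j$, we obtain
\begin{equation}\label{eq:L}
\|K\|_2^2=b_k^2v_{k-1}^2=\sum_{j<k}(n-2j)v_j^2\geq(n-2k+2)\|L_+\|_2^2.
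\end{equation}

Finally, for every real $t$,
\[
\|K\|_1\geq\left|\E\left[K(S)e^{itS}\right]\right|=k!\binom nk|\sin t|^k|\cos t|^{n-k}.
\]
Choosing $\sin^2t=k/n$ gives
\begin{equation}\label{eq:L1}
\frac{\|K\|_1^2}{\|K\|_2^2}\geq\binom nk\Big(\frac kn\Big)^{k}\Big(1-\frac kn\Big)^{n-k}\geq\frac{1}{\sqrt{8k(1-k/n)}}\geq\frac1{\sqrt{8k}},
\end{equation}
where the middle inequality is the standard estimate \cite[Chapter 10, Lemma 7]{MS}. The lemma follows from (\ref{eq:CS}), (\ref{eq:L}) and (\ref{eq:L1}).
\end{proof}

We compare this with elementary upper bounds. Let $S':=X_1+\dots+X_{n-1}$, let $\mu(y):=\Pr(S'=y)$, and recall that $\mu^*:=\max_y\mu(y)\leq\sqrt{2/(\pi(n-1))}$.

\begin{lem}\label{lem:tails}
For every positive value $s$ of $S$,
\begin{align}
\E\left[S;S\geq s\right]&=\frac n2\,\mu(s-1),\label{eq:t1}\\
\E\left[S^2;S\geq s\right]&\leq\frac n2\,\mu(s-1)\cdot\frac{s^2+n}{s+1},\label{eq:t2}\\
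\mu(s-1)&\leq\mu^*\exp\Big(-\frac{s^2-2s}{2n}\Big).\label{eq:t3}
\end{align}
\end{lem}

\begin{proof}
For any function $\psi$ we have $\E[S\psi(S)]=\frac n2\E[\psi(S'+1)-\psi(S'-1)]$. The choice $\psi(t)=\I(t\geq s)$ gives (\ref{eq:t1}), and the choice $\psi(t)=t\,\I(t\geq s)$ gives
\[
\E\left[S^2;S\geq s\right]=\frac n2\big(s\mu(s-1)+2\Pr(S'\geq s+1)\big).
\]
The relation $(n+1+y)\mu(y+2)=(n-1-y)\mu(y)$ implies
\[
2y\mu(y)=(n+1-y)\mu(y-2)-(n-1-y)\mu(y).
\]
Summing over $y\geq s+1$, we get $2(s+1)\Pr(S'\geq s+1)\leq(n-s)\mu(s-1)$, and (\ref{eq:t2}) follows. For a value $y\geq0$ of $S'$, the same relation gives
\[
\frac{\mu(y+2)}{\mu(y)}=\frac{1-(y+1)/n}{1+(y+1)/n}\leq e^{-2(y+1)/n}=\exp\Big(-\frac{(y+2)^2-y^2}{2n}\Big).
\]
Multiplying these bounds from the mode $y\in\{0,1\}$ onward proves (\ref{eq:t3}).
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
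Let $s$ be the least value of $S$ with $s\geq\xi$. We distinguish three cases.

\emph{Case $k=2$.} The function $f$ is balanced and equals $-1$ for $|S|<\sqrt n$, so $\Pr(S\geq\sqrt n)\geq1/4$. Hipp and Mattner \cite{HM} proved that the distribution function of $S/\sqrt n$ is uniformly within $1/\sqrt{2\pi n}$ of the standard normal one. For $n\geq20$ this gives
\[
\Pr(S\geq\sqrt n)\leq0.1587+0.0893<1/4.
\]
For $n=8,14,15$ the probability equals $37/2^8$, $3473/2^{14}$ and $4944/2^{15}$, each less than $1/4$. By Lemma \ref{lem:primes}, only $n=9$ remains. There $f=1$ on the $92$ points with $|S|\geq5$, and possibly on the layers $S=\pm3$, which have $84$ points each. None of $92$, $176$ and $260$ equals $2^8$, so $f$ is not balanced.

\emph{Case $k=3$.} Here $\xi^2=3n-2$, and $f\cdot S=-|S|$ for $|S|<\xi$. Since $\E[f\cdot S]=0$, we must have $\E[S;S\geq s]\geq\frac12\E[S;S>0]$. By (\ref{eq:t1}) this means $\mu(s-1)\geq\mu^*/2$, and then (\ref{eq:t3}) gives $s^2-2s\leq2n\ln2<1.4n$. But $n\geq9$, so $s\geq5$ and
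\[
s^2-2s\geq\tfrac35s^2\geq\tfrac35(3n-2)>1.4n.
\]

\emph{Case $k\geq4$.} Now $n\geq\max\{26,5k\}$. We first check that
\begin{equation}\label{eq:xi}
\xi^2\geq(k+1)n.
\end{equation}
For $k=4$ we have $\xi^2=3n-4+\sqrt{6n^2-18n+16}$, which is at least $5n$ for $n\geq17$. For $k\geq5$, the last $3\times3$ principal block of the tridiagonal matrix gives
\[
\xi^2\geq b_{k-2}^2+b_{k-1}^2\geq(2k-3)(n-k+2).
\]
The right-hand side is $7(n-3)\geq6n$ for $k=5$, and is at least $\frac45(2k-3)n\geq(k+1)n$ for $k\geq6$. This proves (\ref{eq:xi}).

Put $u:=s/\sqrt n\geq\sqrt{k+1}$ and $\varepsilon:=1/\sqrt n<1/5$. By (\ref{eq:t2}) and (\ref{eq:t3}),
\[
\frac1n\E\left[S^2;S\geq\xi\right]\leq\sqrt{\frac{n}{2\pi(n-1)}}\cdot\frac{u^2+1}{u+\varepsilon}\,e^{-u^2/2+u\varepsilon}\leq B(u),
\]
where
\[
B(u):=0.41\cdot\frac{u^2+1}{u+1/5}\,e^{-u^2/2+u/5}.
\]
The second inequality uses $n\geq26$ and the fact that $e^{u\varepsilon}/(u+\varepsilon)$ increases with $\varepsilon$ when $u\geq1$. For $u\geq\sqrt5$, the logarithmic derivative of $\sqrt{u^2-1}\,B(u)$ is less than
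\[
\frac{u}{u^2-1}+\frac{2u}{u^2+1}+\frac15-u<1.51-u<0.
\]
So this function and $B$ itself are decreasing on $[\sqrt5,\infty)$. If $k=4$, Lemma \ref{lem:heavy} now gives
\[
0.135<\frac{20/26}{\sqrt{32}}\leq B(u)\leq B(\sqrt5)<0.13.
\]
If $k\geq5$, then $n-2k+2\geq\frac35n$ and $k\leq u^2-1$, and it gives
\[
0.21<\frac{3/5}{\sqrt8}\leq\sqrt k\,B(u)\leq\sqrt{u^2-1}\,B(u)\leq\sqrt5\,B(\sqrt6)<0.2.
\]
Both are absurd, which completes the proof.
\end{proof}

\section{Three Embedding Operators}\label{sec:ops}

We now drop the symmetry. Let $x,y\in\cube m$, and regard $z:=x\circ y$ as a register stored in $2m$ variables. For any real function $G$ on $\cube m$,
\begin{equation}\label{eq:reg}
T_\rho\big[G(z)\big]=(T_{\rho^2}G)(z),\qquad T_\rho\big[\chi(y)G(z)\big]=\rho^m\chi(y)G(z).
\end{equation}
Indeed, $z^A$ has degree $2|A|$, whereas $\chi(y)z^A=x^Ay^{[m]\setminus A}$ has degree $m$ for every $A$. The second identity is a familiar device for constructing resilient functions, where it appears as pairs of quasilinear variables \cite{Tar}. We use the two identities together: the same register is noisy or noiseless, depending on the character that multiplies it.

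\subsection{Selection}

\begin{prop}\label{prop:select}
Let $\{f_v\}_{v\in\cube m}$ be Boolean functions on a common cube, and let $F(x,y,u):=\chi(y)f_{x\circ y}(u)$. Then $\SP(F)=\bigcap_v\SP(f_v)$.
\end{prop}

\begin{proof}
Apply (\ref{eq:reg}) to each term of $F=\sum_v\chi(y)\I(z=v)f_v(u)$. This gives $F\cdot T_\rho F=\rho^mf_z(u)\cdot T_\rho f_z(u)$.
\end{proof}

\subsection{Masking}

The next operator confines the action of the optimal predictor to an arbitrary subset of the cube. For $A\subseteq\cube m$ and $g:A\to\{-1,1\}$, define a function of $3m$ variables by
\[
F_g(x,y,w):=\begin{cases}\chi(w)g(z),&z\in A,\\ \chi(y),&z\notin A.\end{cases}
\]

\begin{prop}\label{prop:mask}
For $\rho\in(0,1)$ we have $P_\rho F_g=F_{g'}$, where for $z\in A$
\[
g'(z)=\sgn\sum_{z'\in A}\zeta(\rho^2)^{d(z,z')}g(z')
\]
if the sum is nonzero, and $g'(z)=g(z)$ otherwise.
\end{prop}

\begin{proof}
Extend $g$ by zero outside $A$. By (\ref{eq:reg}),
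\[
\rho^{-m}T_\rho F_g=\chi(y)\I(z\notin A)+\chi(w)\,(T_{\rho^2}g)(z).
\]
If $z\notin A$ then $F_g\cdot T_\rho F_g\geq0$, because $|T_{\rho^2}g|\leq1$. If $z\in A$ then only the second term is present, and (\ref{eq:T}) gives its sign.
\end{proof}

\subsection{Tie-Breaking}

Our last operator makes any function monotone. For $g:\cube m\to\{-1,1\}$ and $x,y\in\cube{m+1}$, let
\[
M_g(x,y):=\begin{cases}x_i,&\text{if $i$ is the least index with $x_i=y_i$},\\ x_{m+1}\,g(x_1,\dots,x_m),&\text{if $y=-x$}.\end{cases}
\]

\begin{prop}\label{prop:tie}
The function $M_g$ is monotone. For $\rho\in(0,1]$, it is $\rho$-SP if and only if $g$ is $\theta(\rho)$-SP, where $\theta(\rho):=2\rho/(1+\rho^2)$. If $g$ is balanced, then $M_g$ is WST.
\end{prop}

\begin{proof}
The function $M_g$ is the sign of $\sum_i2^{-i}(x_i+y_i)$ whenever this sum is nonzero. The sum is strictly increasing in every variable, so $M_g$ is monotone.

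Put $\sigma_i:=(x_i+y_i)/2$, $t_i:=\I(x_i\neq y_i)$ and $\sigma':=(x_{m+1}-y_{m+1})/2$. Then
\begin{equation}\label{eq:M}
M_g=\sum_{i=1}^{m+1}\sigma_i\prod_{j<i}t_j+\sigma'\,g(x_1,\dots,x_m)\prod_{j\leq m}t_j.
\end{equation}
We have $T_\rho\sigma_i=\rho\sigma_i$, $T_\rho\sigma'=\rho\sigma'$, and $T_\rho t_j=\tau_j:=(1-\rho^2x_jy_j)/2$.

Suppose first that $y=-x$. All the $\sigma_i$ vanish, so only the last term of (\ref{eq:M}) contributes to $T_\rho M_g$. A pair of unequal bits stays unequal under noise with probability $(1+\rho^2)/2$. Given this event, its first bit has correlation $\theta=\theta(\rho)$ with its original value. Therefore
\begin{equation}\label{eq:onties}
T_\rho M_g(x,-x)=\rho\Big(\frac{1+\rho^2}{2}\Big)^{m}x_{m+1}\,T_\theta g(x_1,\dots,x_m).
\end{equation}
So $M_g\cdot T_\rho M_g\geq0$ at all these points exactly when $g$ is $\theta$-SP.

We show that $M_g\cdot T_\rho M_g\geq0$ at every other point. Let $i$ be the least index with $\sigma_i\neq0$, so that $M_g=\sigma_i$. If $i=m+1$ then $\sigma'=0$, and $T_\rho M_g=\rho\sigma_i\prod_{j<i}\tau_j$. Suppose that $i\leq m$. The last term of (\ref{eq:M}) contributes at most $\rho|\sigma'|\prod_{j\leq m}\tau_j$ in absolute value, and $|\sigma_{m+1}|+|\sigma'|=1$. Hence
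\[
\sigma_i\,T_\rho M_g\geq(\rho-\tau_iE_{i+1})\prod_{j<i}\tau_j,
\]
where $E_{m+1}:=\rho$ and $E_j:=\rho|\sigma_j|+\tau_jE_{j+1}$ for $j\leq m$. Downward induction gives $E_j\leq\theta$. The step is clear when $\sigma_j=0$, and otherwise $E_j\leq\rho+\frac{1-\rho^2}{2}\theta=\theta$. It follows that $\tau_iE_{i+1}\leq\frac{1-\rho^2}{2}\theta\leq\rho$, as required.

Finally, $M_g$ is balanced by (\ref{eq:M}) and is monotone, so its lowest level is $\lim_{\rho\downarrow0}T_\rho M_g/\rho$. This limit weakly agrees in sign with $M_g$ when $y\neq-x$. If $g$ is balanced, it vanishes when $y=-x$, by (\ref{eq:onties}).
\end{proof}

\section{Iterating the Optimal Predictor}\label{sec:iter}

Let $\mathcal{G}_{\rho,n}$ be the directed graph on the Boolean functions of $n$ variables with an edge $f\to P_\rho f$ whenever $P_\rho f\neq f$. The first assertion below is \cite[Conjecture 8.7]{WS}. The second shows that the fast convergence seen there in simulations fails in the worst case.

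\begin{thm}\label{thm:depth}
The graph $\mathcal{G}_{\rho,n}$ has no cycles. For every $\rho\in(0,1)$ there is $c>0$ such that, for all large $n$, its longest directed path has length between $2^{cn}$ and $(2/\rho)^n$.
\end{thm}

Long transients are known for threshold networks whose weights may be chosen freely \cite{GM}. Here all the weights are prescribed and positive, and only the initial function is at our disposal. We use masking to isolate a long path in the cube, along which an interval erodes at bounded speed. The path is a snake-in-the-box code of linear spread, in the sense of \cite{Singleton}, and we give a short construction.

\begin{lem}\label{lem:path}
Let $\zeta\in(0,1)$. There is $c_0>0$ such that, for all large $q$, there are distinct points $\gamma_1,\dots,\gamma_M\in\cube{3q}$ with $M\geq2^{c_0q}$ and
\[
\max_i\sum_{j=1}^M\left|\zeta^{d(\gamma_i,\gamma_j)}-\zeta^{|i-j|}\right|\to0\qquad\text{as }q\to\infty.
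\]
\end{lem}

\begin{proof}
Fix $0<c_0<\min\{0.1,\frac14\log_2(1/\zeta)\}$ and put $N:=\lceil2^{c_0q}\rceil$. By the Gilbert--Varshamov bound \cite{MS}, there are $u_0,\dots,u_N\in\cube q$ at pairwise distance at least $q/4$. For $t=0,\dots,N-1$, walk from $(u_t,u_t,u_t)$ to $(u_{t+1},u_{t+1},u_{t+1})$ in three \emph{legs}. These convert the first, second and third block in turn, flipping one differing coordinate at a time. Let $\gamma_1,\dots,\gamma_M$ be the resulting walk. Every leg has length at least $q/4$, and $N\leq M\leq3qN+1$.

Three consecutive legs change disjoint sets of coordinates, so $d(\gamma_i,\gamma_j)=|i-j|$ within them. Otherwise, at least two full legs separate the leg of $\gamma_i$ from that of $\gamma_j$, and $|i-j|\geq q/4$. Choose a block changed by neither of the two outer legs. It is changed by a leg in between, so $\gamma_i$ and $\gamma_j$ carry distinct codewords in that block, and $d(\gamma_i,\gamma_j)\geq q/4$. The sum in the statement is thus at most $M\zeta^{q/4}$, which tends to zero.
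\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
If $\rho=0$, every edge ends at a constant function, so there are no cycles. Let $\rho>0$, let $f\to f'$ be an edge, and put $h:=f'-f$. Then $h\cdot T_\rho f\geq0$ pointwise, and $\|h\|_2^2\geq4\cdot2^{-n}$. The eigenvalues of $T_\rho$ are at least $\rho^n$, so
\[
\Stab_\rho[f']-\Stab_\rho[f]=2\langle h,T_\rho f\rangle+\langle h,T_\rho h\rangle\geq4(\rho/2)^n.
\]
As the stability lies in $[0,1]$, this excludes cycles and proves the upper bound.

For the lower bound, put $\zeta:=\zeta(\rho^2)$ and
\[
\Lambda:=\sum_{j\in\mathbb{Z}}\zeta^{|j|}=\frac{1+\zeta}{1-\zeta}>1.
\]
Choose an integer $r\geq1$ with $\zeta^r<1-1/\Lambda$. Some integer multiple $b$ of $\zeta^r$ then lies in $(1/\Lambda,1)$. For a large enough constant $\ell$, there is a set $D\subseteq\cube\ell$ of $b/\zeta^r$ points at distance $r$ from $\one$. With the path of Lemma \ref{lem:path}, let
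\[
A:=\{\gamma_1,\dots,\gamma_M\}\times(\{\one\}\cup D),\qquad\kappa_{ij}:=\zeta^{d(\gamma_i,\gamma_j)}.
\]
For $U\subseteq[M]$, let $g_U:A\to\{-1,1\}$ equal $1$ exactly at the points $(\gamma_i,\one)$ with $i\in U$.

We apply Proposition \ref{prop:mask} to $g_U$. At a point $(\gamma_i,v)$ with $v\in D$, the sum there is at most $(\zeta^r-1)\sum_j\kappa_{ij}<0$. At $(\gamma_i,\one)$ it equals
\[
H_i:=2\sum_{j\in U}\kappa_{ij}-(1+b)\sum_{j=1}^M\kappa_{ij}.
\]
Hence $P_\rho F_{g_U}=F_{g_{U'}}$ for a set $U'$ that contains $i$ if $H_i>0$ and omits $i$ if $H_i<0$.

Fix $\eta>0$ with $4\eta<\min\{(1-b)\Lambda,\,b\Lambda-1,\,1\}$, and an integer $L\geq1$ with $\sum_{|j|>L}\zeta^{|j|}<\eta/2$. Take $q$ so large that $M/6>L+1$ and the error in Lemma \ref{lem:path} is below $\eta/2$. For a nonempty $U\subseteq[M/3,2M/3]$ we then have the following bounds:
\begin{itemize}
\item If $i-L,\dots,i+L\in U$, then $H_i\geq2(\Lambda-\eta)-(1+b)(\Lambda+\eta)>0$.
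\item If $M/6\leq i\leq\min U$, then $H_i\leq\Lambda+1+2\eta-(1+b)(\Lambda-\eta)<0$, since $2\sum_{j\geq0}\zeta^j=\Lambda+1$.
\item If $i<M/6$, then $H_i\leq2\eta-1<0$.
\end{itemize}
In the same way, $H_i<0$ for $i\geq\max U$. So $U'$ lies strictly between $\min U$ and $\max U$, and in particular $U'\neq U$. Moreover, if $U$ contains an interval, then $U'$ contains that interval less $L$ points at each end.

Start from the set of all integers in $[M/3,2M/3]$. It stays nonempty, and therefore keeps changing, for $\Omega(M/L)$ steps. The functions involved have $3(3q+\ell)$ variables, and $\ell$ and $L$ depend only on $\rho$. Adding dummy variables gives the lower bound for all large $n$.
\end{proof}

\section{The Set of SP Correlations}\label{sec:sets}

\subsection{Realizing Polynomial Inequalities}

By (\ref{eq:T}), $f$ is $\rho$-SP if and only if $Q_x(\zeta(\rho))\geq0$ for all $x$, where
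\begin{equation}\label{eq:Qx}
Q_x(t):=\sum_yf(x)f(y)\,t^{d(x,y)}
\end{equation}
is an integer polynomial with constant term $1$. A numerical example in \cite{WS} shows that $\SP(f)$ need not be an interval. In fact, after a change of variable, every system of such inequalities occurs.

\begin{thm}\label{thm:sets}
Let $\mathcal{Q}$ be a nonempty finite set of integer polynomials with constant term $1$. There is a balanced Boolean function $f$ with
\[
\SP(f)=\left\{\rho\in(0,1]:Q\big(\zeta(\rho^2)\big)\geq0\text{ for all }Q\in\mathcal{Q}\right\}.
\]
The same holds with a monotone $f$ if $\rho^2$ is replaced by $\theta(\rho)^2$.
\end{thm}

The proof uses two registers, each of which is noisy for one part of the function and noiseless for the rest. The two noisy parts then compete at a single pair of register values.

\begin{lem}\label{lem:compare}
Let $A,B\subseteq\cube m\setminus\{\one\}$. With $z=x\circ y$ and $z'=x'\circ y'$, define a function of $5m$ variables by
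\[
F_{A,B}(x,y,x',y',w):=\begin{cases}\chi(w)\chi(y'),&z\in A\cup\{\one\}\text{ and }z'=\one,\\ \chi(w)\chi(y),&z=\one\text{ and }z'\in B,\\ \chi(y)\chi(y'),&\text{otherwise}.\end{cases}
\]
Then $F_{A,B}$ is balanced. For $\rho\in(0,1]$, it is $\rho$-SP if and only if $Q_{A,B}(\zeta(\rho^2))\geq0$, where
\[
Q_{A,B}(t):=1+\sum_{v\in A}t^{d(\one,v)}-\sum_{v\in B}t^{d(\one,v)}.
\]
\end{lem}

\begin{proof}
Write $F=F_{A,B}$. Let $\alpha$ and $\beta$ be the images under $T_{\rho^2}$ of the indicators of $A\cup\{\one\}$ and of $B$, so that $0\leq\alpha,\beta\leq1$. Let $r(z,z')$ be the indicator of the third case. By (\ref{eq:reg}),
\begin{align*}
\rho^{-2m}T_\rho F={}&\chi(w)\chi(y')\,\alpha(z)\I(z'=\one)+\chi(w)\chi(y)\,\I(z=\one)\beta(z')\\&+\chi(y)\chi(y')\,r(z,z').
\end{align*}
In particular $T_\rho F\to0$ as $\rho\downarrow0$, so $F$ is balanced.

Suppose that $(z,z')\neq(\one,\one)$. Then at most one of the first two terms is nonzero. If $r=1$, the third term equals $F$ and weakly dominates it. If $r=0$, the surviving term is a nonnegative multiple of $F$. In either case $F\cdot T_\rho F\geq0$.

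If $z=z'=\one$, then $\rho^{-2m}F\cdot T_\rho F=\alpha(\one)+\chi(y)\chi(y')\beta(\one)$, and $\chi(y)\chi(y')$ takes both signs. So $F$ is $\rho$-SP exactly when $\alpha(\one)\geq\beta(\one)$. By (\ref{eq:T}), this is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Take $m$ large. For $Q=1+\sum_{j\geq1}q_jt^j$ in $\mathcal{Q}$, choose $|q_j|$ points at distance $j$ from $\one$, and put them in $A$ if $q_j>0$ and in $B$ if $q_j<0$. Then $Q_{A,B}=Q$. Combine the resulting functions by Proposition \ref{prop:select}, with repetitions if needed. The result is balanced because each of them is. For the monotone version, apply Proposition \ref{prop:tie}.
\end{proof}

\begin{cor}
Let $0<\rho_1<\dots<\rho_{2r}<1$ and $\varepsilon>0$. There are a monotone function $f$ and numbers $\rho_1'<\dots<\rho_{2r}'$ with $|\rho_i'-\rho_i|<\varepsilon$ such that
\[
(0,1]\setminus\SP(f)=(\rho_1',\rho_2')\cup\dots\cup(\rho_{2r-1}',\rho_{2r}').
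\]
\end{cor}

\begin{proof}
The map $\rho\mapsto\zeta(\theta(\rho)^2)$ is a homeomorphism from $(0,1]$ onto $[0,1)$. Choose $R\in\mathbb{Z}[t]$ of degree $2r$ with $R(0)>0$, whose roots are distinct rationals close to the images of the $\rho_i$. Apply Theorem \ref{thm:sets} to $Q(t):=1+NtR(t)$, where $N$ is a large integer.

On $[0,1]$ we have $Q\geq1$ outside the $r$ open intervals on which $R<0$. On any fixed compact subset of these intervals, $Q<0$ for large $N$. Each interval thus contains a positive even number of roots of $Q$, counted with multiplicity. As $\deg Q=2r+1$, it contains exactly two, and they tend to its endpoints as $N\to\infty$.
\end{proof}

\subsection{The Complexity of Recognition}

Problems 8.1, 8.4 and 8.5 of \cite{WS} ask for a characterization of the USP functions, for a simple condition under which WST implies LCSP or USP, and for a characterization of the monotonically SP functions. The next theorem shows that, in the worst case, no exact criterion for USP or LCSP is easier to check than the definition.

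\begin{thm}\label{thm:hard}
Let $f$ be given by a Boolean circuit.
\begin{enumerate}
\item Deciding whether $f$ is LCSP is $\coNPPP$-complete. It remains hard for monotone WST functions.
\item Deciding whether $f$ is USP is $\coNPPP$-complete. It remains hard for monotone LCSP functions.
\item Deciding whether $f$ is monotonically SP is $\coNPPP$-hard.
\end{enumerate}
\end{thm}

\begin{proof}
The function fails to be USP exactly when some polynomial $Q_x$ of (\ref{eq:Qx}) is negative somewhere on $[0,1]$. It fails to be LCSP exactly when some $Q_x$ is negative immediately to the left of $1$. We may guess $x$, compute the coefficients of $Q_x$ with a counting oracle, and test either condition in polynomial time. So both problems lie in $\coNPPP$.

For hardness we use the following problem. Given a circuit $C(v,u)$ with values in $\{-1,1\}$, where $u\in\cube\ell$ and $\ell\geq1$, decide whether
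\begin{equation}\label{eq:maj}
\Delta_v:=\sum_uC(v,u)\geq0\qquad\text{for all }v.
\end{equation}
Its complement is \textsc{E-Majsat} for the circuit $-C$, and \textsc{E-Majsat} is $\mathrm{NP}^{\mathrm{PP}}$-complete \cite{LGM}. Note that every $\Delta_v$ is even.

Let $m:=8\ell+1$, and split the first $8\ell$ coordinates into $\ell$ blocks of eight. The words with exactly one negative entry in each block correspond to triples $(u,u',u'')$ of vectors in $\cube\ell$, with three bits encoded by each block. For each such word $e$, put $(e,1)$ in $A_v$ if $C(v,u)=1$, and in $B_v$ otherwise. Then
\[
Q_{A_v,B_v}(t)=1+4^\ell\Delta_vt^\ell.
\]
Combine the functions $F_{A_v,B_v}$ into a balanced function $g$ by Proposition \ref{prop:select}, and let $f:=M_g$. A circuit for $f$ can be built from $C$ in polynomial time, and $f$ is monotone and WST by Proposition \ref{prop:tie}. If (\ref{eq:maj}) holds, then $f$ is USP. Otherwise some $Q_{A_v,B_v}$ is negative near $t=1$, and $f$ is not LCSP. This proves (1).

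For (2), also put $(e,-1)$ in whichever of $A_v$ and $B_v$ does not contain $(e,1)$. Now
\[
Q_{A_v,B_v}(t)=1+4^\ell\Delta_vt^\ell(1-t).
\]
All these polynomials equal $1$ at $t=1$, so $f$ is LCSP. If (\ref{eq:maj}) holds, then $f$ is USP. If some $\Delta_v\leq-2$, the corresponding polynomial is negative at $t=1/2$, and $f$ is not USP. Finally, (3) follows from (2), because an LCSP function is monotonically SP exactly when it is USP.
\end{proof}

\section{Counting and Threshold Weights}\label{sec:count}

\subsection{The Number of USP Functions}

\begin{prop}\label{prop:count}
For $n\geq6$, at least $2^{2^{\lfloor(n-2)/4\rfloor}}$ monotone functions of $n$ variables are USP.
\end{prop}

\begin{proof}
Let $m:=\lfloor(n-2)/4\rfloor$. For every Boolean function $h$ of $m$ variables, $g:=\chi(y)h(x\circ y)$ is USP by (\ref{eq:reg}). By Proposition \ref{prop:tie}, $M_g$ is a monotone USP function of $4m+2\leq n$ variables, and it determines $h$.
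\end{proof}

Problem 8.2 of \cite{WS} asks whether finitely many operations generate all USP functions. To make this precise, fix a constant $C$. A \emph{composition rule} takes functions of $n_1,\dots,n_r\geq1$ variables, together with a string of at most $n^C$ bits, and returns a function of $n$ variables, where $n\geq\sum_in_i$ and $n>\max_in_i$. The products and the substitutions of characters used in \cite{WS} are of this kind. Permutations and negations of the inputs can be encoded in the string.

\begin{cor}
Start with at most $2^{n^C}$ functions of $n$ variables for each $n$, and apply finitely many composition rules in all possible ways. The functions obtained include only a vanishing fraction of the monotone USP functions of $n$ variables, as $n\to\infty$.
\end{cor}

\begin{proof}
The derivation tree of a function of $n$ variables has at most $n$ leaves and depth less than $n$. It thus has at most $n^2$ nodes, each described by $n^{O(1)}$ bits. Only $2^{n^{O(1)}}$ functions arise, and Proposition \ref{prop:count} applies.
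\end{proof}

\subsection{Linear Threshold Functions}

For a family $\mathcal{F}$ of linear threshold functions (LTFs), let $r_n(\mathcal{F})$ be the infimum of the numbers $r$ with the following property: every nonconstant member on $n$ variables has a representation $\sgn(a_0+\sum_ia_ix_i)$ in which $|a_i|\leq r|a_j|$ for all relevant variables $i$ and $j$. For the family of all LTFs, $r_n=n^{n/2}2^{\pm O(n)}$ (see \cite[Section 8]{WS}). Problem 8.6 of \cite{WS} asks how much self-prediction reduces this ratio.

\begin{thm}
If $\mathcal{F}$ is the family of USP LTFs or the family of LCSP LTFs, then
\[
2^{n/2-3}\leq r_n(\mathcal{F})\leq2^n.
\]
\end{thm}

\begin{proof}
Let $f=\sgn L$ be a nonconstant LCSP function, where $L$ is affine and nowhere zero on the cube. Since $f$ is WST and nonconstant, it is balanced. An LTF is increasing or decreasing in each variable, so $2^{1-n}\leq|\hat f_{\{i\}}|\leq1$ for every relevant $i$. Hence $\Lev(f)=1$, and $f=\sgn(f_{\Lev}+\varepsilon L)$ for every $\varepsilon>0$. For small $\varepsilon$, this representation has ratio at most $2^n$.

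For the lower bound we may assume $n\geq3$. Let $m:=\lfloor(n-1)/2\rfloor$, and apply Proposition \ref{prop:tie} to the constant function $1$. It shows that the LTF
\[
\sgn\Big(\sum_{i=1}^m2^{-i}(x_i+y_i)+2^{-m-1}x_{m+1}\Big)=\maj\big(x_1,y_1,\maj(x_2,y_2,\dots)\big)
\]
is USP. In any representation its $2m+1$ weights are positive, and the constant term may be dropped because the function is odd. Let $w_i$ be the total weight of $x_i$ and $y_i$ for $i\leq m$, and let $w_{m+1}$ be the weight of $x_{m+1}$.

Fix $i\leq m$. Set $x_i=y_i=1$, set all later variables to $-1$, and give each earlier pair opposite values so that its contribution is nonpositive. The function equals $1$ at this point, so $w_i>\sum_{j>i}w_j$. It follows that $w_1>2^{m-1}w_{m+1}$, and the ratio exceeds $2^{m-2}\geq2^{n/2-3}$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our bounds on the number of USP functions, on their weights and on the depth of $\mathcal{G}_{\rho,n}$ do not determine the constants in the exponents. In particular, if $N_n$ is the number of USP functions, then (\ref{eq:reg}) gives only $\lfloor n/2\rfloor\leq\log_2\log_2N_n\leq n$.

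\begin{problem}
Is $\log_2\log_2N_n=(\frac12+o(1))n$?
\end{problem}

The slow trajectories of Theorem \ref{thm:depth} start from very special functions, so the simulations of \cite{WS} may still reflect the typical behavior.

\begin{problem}
For fixed $\rho\in(0,1)$, does iterating $P_\rho$ from a uniformly random function reach a constant within $O(\log n)$ steps, with high probability?
\end{problem}

The functions constructed in Section \ref{sec:sets} can be taken monotone, but the construction does not produce LTFs.

\begin{problem}
Can $\SP(f)$ have arbitrarily many components when $f$ is an LTF? How hard is it to recognize a USP LTF from its weights?
\end{problem}

\end{document}
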